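# Gluing hyperbolic plugs by interpolation in cross coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hozoori's contact geometric self-gluing theorem for hyperbolic plugs, which answers a question of Béguin, Bonatti and Yu. On each complementary strip of the entrance lamination, the crossing map is described near infinity by two bounded functions on the plane. Cutting these functions off at a large scale makes the crossing map hyperbolic everywhere. The contact form is then obtained from an explicit integral.

## 1. Introduction

### Definitions and statement

All data are smooth unless stated otherwise. A *plug* is a compact oriented 3-manifold $M$, possibly disconnected, with a nonsingular vector field $X$ transverse to $\partial M=\partial_{\rm in}M\sqcup\partial_{\rm out}M$. Write $\varphi^t$ for the flow and $N=TM/\mathbb RX$ for the normal bundle. For $v\in N$, let $v_t$ be its image under the linearized flow. We identify the tangent planes of a transverse surface with the fibres of $N$.

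The plug is *hyperbolic* if its maximal invariant set $\Lambda$ is nonempty and $N|_\Lambda$ is the sum of two continuous invariant line fields, one uniformly contracted and one uniformly expanded. Its boundary laminations are
$$L^s=W^s(\Lambda)\cap\partial_{\rm in}M,\qquad L^u=W^u(\Lambda)\cap\partial_{\rm out}M .$$
They are always Morse–Smale (MS) [BBY]. They are *filling* if every complementary component $S$ is a *strip*: an open disc whose accessible boundary consists of two noncompact leaves, asymptotic to each other at both ends. We write $\bar S$ for $S$ with these two leaves added.

A *gluing map* is a diffeomorphism $\psi:\Sigma_{\rm in}\to\Sigma_{\rm out}$ from a union of entrance components to a union of exit components, reversing the boundary orientations. It is *strongly transverse* if $\psi(L^s)$ and $L^u$ are transverse on $\Sigma_{\rm out}$ and their complementary regions are quadrilaterals with alternating sides. The quotient $M_\psi$ has the smooth structure given by flow collars.

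As in [H2], contact forms are defined up to a locally constant sign. A positive contact form $\alpha$ is *strongly adapted* if $\alpha(X)=0$ and $\mathcal L_X\alpha$ is a negative contact form.

**Theorem.** *Let $(M,X)$ be a hyperbolic plug with filling MS boundary laminations, and let $\psi_0$ be a strongly transverse gluing map. There are a smooth strongly adapted contact form $\alpha$ for $X$ and a smooth isotopy $(\psi_r)_{r\in[0,1]}$ through strongly transverse maps such that $\psi_1$, extended to boundary neighbourhoods using $X$, preserves $\alpha$. The quotient $M_{\psi_1}$ is a hyperbolic plug. If it is closed, its flow is Anosov.*

*Moreover, the isotopy can be chosen stationary outside finitely many closed discs disjoint from $L^s$.*

The vector field is unchanged, $\Lambda$ may contain attractors and repellers, and the gluing may be partial.

### Previous results

Béguin, Bonatti and Yu [BBY, Theorem 1.5] obtained an Anosov flow when $\Lambda$ has no attractor or repeller, after deforming both $X$ and $\psi_0$. They asked whether deforming $\psi_0$ alone always suffices [BBY, Question 1.4]. Paulet [P] allowed attractors, repellers and quasi-transverse boundary, but still deformed the plug.

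The theorem above, without its last sentence, is due to Hozoori [H2, Theorem 5.3], and his is the only proof I know of. It uses:

- extension theorems for bi-contact structures and for boundary jets of strongly adapted forms;
- a boundary preparation based on convex surface theory;
- $C^{1+\vartheta}$ regularity of invariant foliations, and uniform distortion bounds for their holonomy;
- the strip stretching construction of [BBY];
- the contact characterization of hyperbolicity from [H1].

### What is new

The proof below uses none of these ingredients. Its new step is Proposition 6, which repairs the crossing map on a strip by a convex interpolation. It also gives the last sentence of the theorem. In particular, the two laminations never move, so strong transversality is preserved automatically. Section 6, which is not needed for the theorem, recovers the relative version in [H2, Remark 5.4].

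Several ideas are borrowed. That only finitely many strips need repair was observed in [BBY]. Cross coordinates are Shilnikov's device (see [GL]), also used by Palis and Yoccoz [PY]. Detecting hyperbolicity by increasing quadratic forms follows Lewowicz [L]. The arguments with bounded orbits follow Sacker and Sell [SS] and Mañé [Ma]. Writing a contact form as an unstable covector minus a stable one follows [Mi, H1].

We quote only the following standard facts.

1. **Stable manifold theory.** The points whose forward orbit stays in $M$ form the lamination $W^s(\Lambda)$, which has smooth leaves and continuous tangent planes. At such a point, a normal vector has bounded forward orbit exactly when it is tangent to the leaf. The same holds for $W^u(\Lambda)$ in backward time.
2. **Poincaré–Bendixson.** A nonsingular vector field on the plane has no nonempty compact invariant set.
3. **Smale [S].** A diffeomorphism of a closed 2-disc that is the identity near the boundary is smoothly isotopic to the identity through such diffeomorphisms.
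4. **[BBY, §1.2].** A filling MS lamination is contained in a foliation with continuous tangent field. We use this only on unglued boundary components.

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Long orbit segments

We will use the following estimate twice, before and after gluing.

**Lemma 1.** *Let $V$ be a plug, or a 3-manifold with a complete nonsingular flow. Give its normal bundle a continuous metric, and assume:*

*(i) $|v_t|\le C|v|$ for $|t|\le1$;*

*(ii) outside a compact subset of $V$, we have $\max_{|t|\le2}|v_t|\ge2|v|$;*

*(iii) no $v\neq0$ has $v_t$ defined and bounded for all $t\in\mathbb R$.*

*Then, along every orbit segment,*
$$|v_t|\le C\big(e^{-ct}|v_0|+e^{-c(s-t)}|v_s|\big)\qquad(0\le t\le s).\tag{1}$$

*Proof.* There is $T$ such that $\max_{|t|\le T}|v_t|\ge2|v|$ whenever $v_t$ is defined on $[-T,T]$. Otherwise, unit counterexamples for $T=2,3,\dots$ lie over a compact set by (ii), and a limit of them contradicts (iii).

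Now let $v\ne0$. Starting at time $t$, jump by at most $T$ so that the norm at least doubles. Repeat until the time is within $T$ of $0$ or $s$. The process stops because the norm is bounded on $[0,s]$. If it stops near $0$, it has made at least $t/T-1$ jumps, so $|v_t|\le C2^{-t/T}|v_0|$ by (i). The other case is symmetric. ∎

Fix a smooth metric on $N$. Lemma 1 applies to $M$, by compactness and the hyperbolicity of $\Lambda$.

Let $\tau$ be the transit time through $M$. It is a smooth proper function on $\partial_{\rm in}M\setminus L^s$. The *crossing map*
$$\Gamma:\partial_{\rm in}M\setminus L^s\to\partial_{\rm out}M\setminus L^u,\qquad \Gamma(p)=\varphi^{\tau(p)}(p),$$
is a diffeomorphism, and $D\Gamma v=v_\tau$.

**Lemma 2.** *(a) Let $v^n$ be vectors at points $p_n$ with $\tau(p_n)\to\infty$. If $v^n\to v$ and $D\Gamma v^n\to \hat v$, then $v\in TL^s$ and $\hat v\in TL^u$.*

*(b) For all $v$, we have $|d\tau(v)|\le C(|v|+|D\Gamma v|)$.*

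*Proof.* (a) Passing to the limit in (1) shows that $v$ has a bounded forward orbit and $\hat v$ has a bounded backward orbit. Apply Fact 1.

(b) Choose a 1-form $\theta$ with $\theta(X)=1$ that vanishes on $T\partial M$. In $TM$ we have $D\Gamma v=D\varphi^\tau v+d\tau(v)X$. Since $\mathcal L_X\theta=\iota_Xd\theta$,
$$d\tau(v)=-\theta(D\varphi^\tau v)=-\int_0^\tau d\theta(X,v_t)\,dt .$$
Now integrate (1) with $s=\tau$. ∎

## 3. Cone forms

A *cone form* is a smooth quadratic form $Q$ on $T\partial M$, of signature $(1,1)$ everywhere, that is negative on $TL^s$ and positive on $TL^u$. It is *increasing* if $Q(D\Gamma v)>Q(v)$ for all $v\ne0$.

Every cone form satisfies
$$Q(D\Gamma v)-Q(v)\ge c|v|^2\quad\text{outside a compact subset of }\partial_{\rm in}M\setminus L^s.\tag{2}$$
Otherwise there are vectors $v^n$ with $\tau\to\infty$, $|v^n|+|D\Gamma v^n|=1$ and $Q(D\Gamma v^n)-Q(v^n)\le1/n$. Lemma 2(a) gives a nonzero limit $(v,\hat v)\in TL^s\times TL^u$ with $Q(\hat v)\le Q(v)$, which is impossible.

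**Lemma 3.** *There is a cone form preserved by $\psi_0$.*

*Proof.* On an unglued component, take the foliation of Fact 4. Take the difference of the squared tangential and normal components, with the appropriate sign, and smooth it.

On $\Sigma_{\rm out}$, put $L_1=\psi_0(L^s)$ and $L_2=L^u$. We use traceless quadratic forms, which have signature $(1,1)$ wherever they do not vanish. An ordered pair of transverse lines determines a *bisector form*: the traceless form of norm one that vanishes on their two bisectors, is negative on the first line, and is positive on the second.

The sign conditions are open and convex. A partition of unity therefore gives a smooth traceless $Q$ that is negative on $TL_1$ and positive on $TL_2$. Its zeros form a compact set, contained in finitely many quadrilaterals.

Parametrize such a quadrilateral by a square, with horizontal sides in $L_1$ and vertical sides in $L_2$. Let $Q'$ be the bisector form of the horizontal and vertical directions. At each point near the boundary of the square, $Q$ and $Q'$ are both negative horizontally or both positive vertically. So no convex combination of them vanishes there. Passing from $Q$ to $Q'$ by a cutoff in a thin collar removes all zeros in the square.

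Finally, define $Q$ on $\Sigma_{\rm in}$ by pulling back by $\psi_0$. ∎

By (2), this form is increasing except on finitely many strips. We repair those strips next.

## 4. Repairing a strip

Fix a cone form $Q$. Fix a smooth line field $\ell$ on $\partial M$ on which $Q\ge0$ over $\partial_{\rm in}M$ and $Q\le0$ over $\partial_{\rm out}M$. Eigenlines of $Q$ will do. Then $\ell$ is transverse to both laminations.

Fix a strip $S\subset\partial_{\rm in}M$. *At infinity in $S$* means along sequences leaving every compact subset of $S$. Along such sequences $\tau\to\infty$. Constants in this section may depend on $S$.

**Lemma 4.** *There are a diffeomorphism $\kappa:\mathbb R_x\times(-1,1)_a\to S$ and a bounded function $w(x)>0$ such that:*

*(a) $\partial_a\kappa\in\ell$ and $c\,w(x)\le|\partial_a\kappa|\le Cw(x)$;*

*(b) $\partial_x\kappa$ is bounded, and its limits at infinity in $S$ lie in $TL^s$;*

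*(c) $Q(\partial_x\kappa)\le-c$.*

*Proof.* The arcs of $\ell$-leaves in $S$ have bounded length. Otherwise, since crossing $L^s$ is an open condition, the union of the $\ell$-leaves in $\partial_{\rm in}M$ that miss $L^s$ would be nonempty and compact. Its intersection with some strip would contradict Fact 2.

Let $Y$ be a unit vector field spanning $\ell$ on $\bar S$, with flow $Y^z$. Every orbit is a compact arc with both ends on the boundary. As $Y$ is transverse to the two boundary leaves, it points inward along one and outward along the other. Parametrize the first by arclength as $\gamma(x)$, and let $2w(x)$ be the length of the arc starting at $\gamma(x)$. Then
$$\kappa_0(x,a)=Y^{(1+a)w(x)}(\gamma(x))$$
is a diffeomorphism $\mathbb R\times[-1,1]\to\bar S$ satisfying (a).

As $|x|\to\infty$, the midpoint $\kappa_0(x,0)$ approaches $L^s$, so $w(x)\to0$ by transversality. Hence, in local charts of $\partial M$ and uniformly in $a$,
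$$\partial_x\kappa_0=\gamma'(x)+(1+a)w'(x)Y+o(1).$$
For $a=\pm1$, the vector $\partial_x\kappa_0$ is nonzero and tangent to $L^s$. Taking $a=1$ and using the continuity of $TL^s$ gives $w'(x)\to0$. Thus $\partial_x\kappa_0$ is bounded, and all its limits at infinity in $S$ are nonzero vectors of $TL^s$. So $\kappa_0$ satisfies (b), and satisfies (c) outside a compact subset of $S$.

It remains to correct the chart. At each point, the numbers $g$ with $Q(\partial_x\kappa_0+g\,\partial_a\kappa_0)<0$ form a nonempty open interval, because $Q$ is indefinite and $Q\ge0$ on $\ell$. A partition of unity gives a function $g(x,a)$, compactly supported in $\mathbb R\times(-1,1)$, that satisfies this inequality everywhere.

Solve $\partial_xH=g(x,H)$ with $H(x,a)=a$ for $x\ll0$. The diffeomorphisms $H(x,\cdot)$ are the identity on a fixed neighbourhood of $\pm1$, and are independent of $x$ for $x\gg0$. Hence $\kappa(x,a)=\kappa_0(x,H(x,a))$ has all three properties. ∎

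Reversing time and the sign of $Q$ gives a chart $\hat\kappa:\mathbb R_y\times(-1,1)_b\to\Gamma(S)$ and a function $\hat w(y)$ with the corresponding properties. In particular, $Q(\partial_y\hat\kappa)\ge c$.

The *cross coordinates* of an orbit are $(x,y)$: its position along the entrance strip and its position along the exit strip.

**Lemma 5.** *After possibly changing the signs of $a$ and $b$, there are smooth functions $A,B$ with values in $(-1,1)$, defined outside a square in $\mathbb R^2$, such that:*

*(a) $\Gamma\big(\kappa(x,A(x,y))\big)=\hat\kappa(y,B(x,y))$;*

*(b) $\partial_yA>0$ and $A\to\pm1$ as $y\to\pm\infty$, while $\partial_xB>0$ and $B\to\pm1$ as $x\to\pm\infty$;*

*(c) $w(x)|dA|+\hat w(y)|dB|\to0$ as $(x,y)\to\infty$.*

*Proof.* Use $\Gamma$ to regard $x,a,y,b$ as functions on $S$. Every tangent vector can be written
$$v=dx(v)\,\partial_x\kappa+da(v)\,\partial_a\kappa.\tag{3}$$
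We claim that, outside a compact subset $K$ of $S$,
$$|v|+|D\Gamma v|\le C\big(|dx(v)|+|dy(v)|\big).\tag{4}$$
Otherwise there are vectors $v^n$, at points going to infinity in $S$, with $|v^n|+|D\Gamma v^n|=1$ and $dx(v^n),dy(v^n)\to0$. Every limit of $v^n$ lies in $\ell$ by (3), and in $TL^s$ by Lemma 2(a). So $v^n\to0$. In the same way $D\Gamma v^n\to0$, a contradiction.

Enlarge $K$ to a rectangle $\{|x|\le x_0,\ |a|\le a_0\}$, so that its complement is connected. By (4), $\partial y/\partial a\neq0$ off $K$. Choose the sign of $a$ to make this derivative positive. Lemma 2(b) and (4) give
$$|\partial\tau/\partial a|\le C\,\partial y/\partial a\quad\text{off }K.$$
For fixed $x$, we have $\tau\to\infty$ as $a\to\pm1$. Therefore $y\to\pm\infty$.

By this monotonicity, each pair $(x,y)$ with $|x|>x_0$ or $|y|>\max_K|y|$ is attained at exactly one point of $S$, which lies outside $K$. Let $A$ and $B$ be the values of $a$ and $b$ there. They are smooth by the inverse function theorem. This proves (a) and the statements about $A$ in (b). Exchanging the two charts proves those about $B$.

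For (c), take $v$ with $(dx(v),dy(v))=(1,0)$ or $(0,1)$. By (4), both $v$ and $D\Gamma v$ are bounded. By Lemmas 2(a) and 4(b), the limits of $v$ and of $\partial_x\kappa$ at infinity lie in $TL^s$. By (3), the limits of $da(v)\,\partial_a\kappa$ then lie in $TL^s\cap\ell=0$. Lemma 4(a) gives $w|dA|\to0$. The argument for $B$ is the same. ∎

**Proposition 6.** *There is a compactly supported diffeomorphism $h$ of $S$ such that $Q(D(\Gamma\circ h)v)>Q(v)$ for all $v\neq0$.*

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$, supported in $[-2,2]$, and satisfying $t\chi'(t)\le0$. Let $R$ be large. By Lemma 5(b) and compactness, there is $R'\ge R$ such that $\pm A(x,y)>\frac12$ whenever $|x|\le2R$ and $\pm y\ge R'$. Put
$$\rho=\chi(x/R)\,\chi(y/R'),\qquad A_0=\tfrac12\tanh(y/R),\qquad \tilde A=(1-\rho)A+\rho A_0 .$$
Since $\rho=1$ on $[-R,R]^2$, the function $\tilde A$ is smooth on all of $\mathbb R^2$. It equals $A$ outside a compact set, and
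$$d\tilde A=(1-\rho)\,dA+\rho\,dA_0+(A_0-A)\,d\rho .\tag{5}$$

Where $\partial_y\rho\ne0$, both $\partial_y\rho$ and $A_0-A$ have the sign of $-y$. So (5) gives $\partial_y\tilde A>0$, and each $\tilde A(x,\cdot)$ is a diffeomorphism $\mathbb R\to(-1,1)$. Since $w$ and $A_0-A$ are bounded, (5) also gives
$$\sup_{\mathbb R^2}w\,|d\tilde A|\le\sup_{\mathbb R^2\setminus[-R,R]^2}w\,|dA|+\frac CR .$$
By Lemma 5(c), the right side tends to $0$ as $R\to\infty$.

Construct $\tilde B$ in the same way, with $x$ and $y$ exchanged. Then
$$F(x,y)=\kappa(x,\tilde A(x,y)),\qquad G(x,y)=\hat\kappa(y,\tilde B(x,y))$$
are diffeomorphisms from $\mathbb R^2$ onto $S$ and $\Gamma(S)$. By Lemma 5(a), $G=\Gamma\circ F$ outside a compact set.

For unit vectors $\zeta=(\xi,\eta)$, Lemma 4(a) gives
$$DF\,\zeta=\xi\,\partial_x\kappa+o(1),\qquad DG\,\zeta=\eta\,\partial_y\hat\kappa+o(1)$$
uniformly on $\mathbb R^2$ as $R\to\infty$. Hence, for large $R$,
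$$Q(DG\,\zeta)-Q(DF\,\zeta)\ge c\eta^2+c\xi^2-o(1)>0.$$
Take $h=\Gamma^{-1}\circ G\circ F^{-1}$. ∎

## 5. Proof of the theorem

### Step 1. The isotopy

Take $Q$ from Lemma 3. Apply Proposition 6 to the finitely many strips on which $Q$ is not increasing. Extend the resulting maps by the identity to a diffeomorphism $h$ of $\partial_{\rm in}M$.

Each strip is a plane, so the support of $h$ in that strip lies in the interior of a closed disc. Fact 3 gives an isotopy $h_r$ from the identity to $h$, supported in these discs. Set
$$\psi_r=\psi_0\circ h_r^{-1}\quad\text{on }\Sigma_{\rm in}.$$
Since $\psi_r(L^s)=\psi_0(L^s)$, every $\psi_r$ is strongly transverse.

Replace $Q$ by $h_*Q$ on all of $\partial_{\rm in}M$, and keep it on $\partial_{\rm out}M$. The new $Q$ is an increasing cone form preserved by $\psi_1$. By (2) and compactness,
$$Q(D\Gamma v)\ge Q(v)+c|v|^2\quad\text{everywhere.}\tag{6}$$

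### Step 2. Hyperbolicity

Attach the cylinders $\partial_{\rm in}M_{\psi_1}\times(-\infty,0]$ and $\partial_{\rm out}M_{\psi_1}\times[0,\infty)$ to $M_{\psi_1}$. Extend $X$ as $\partial_z$, where $z$ is the last coordinate. This gives a manifold $V$ with a complete flow. If $M_{\psi_1}$ is closed, nothing is attached.

Choose a metric on $N$ over $M_{\psi_1}$, and extend it to the cylinders by
$$|v|^2=e^{2z}|v^+|^2+e^{-2z}|v^-|^2 .$$
Here $v^\pm$ are the components along the positive and negative eigenlines of $Q$, measured at $z=0$. Hypotheses (i) and (ii) of Lemma 1 hold, the latter because $e^2/\sqrt2>2$.

Let $E^s$ and $E^u$ be the sets of normal vectors with bounded forward and bounded backward orbit, respectively. They are invariant and fibrewise linear. Let $P\subset V$ be the image of $\partial M$. The form $Q$ descends to $P$, and the first return map to $P$ is $\Gamma$. For a vector $v$ over $P$, write $v^0=v,v^1,v^2,\dots$ for its successive returns.

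*Over $P$, the form $Q$ is negative on $E^s$ and positive on $E^u$.* Let $0\neq v\in E^s$. If $v$ returns infinitely often, then $Q(v^k)$ is bounded, so (6) gives $\sum|v^k|^2<\infty$. Thus $Q(v^k)$ increases strictly to $0$, and $Q(v)<0$. Otherwise the last return is either tangent to $L^s$, or enters an exit cylinder with zero positive component. In both cases $Q$ is negative on it, and so $Q(v)<0$ by (6). The argument for $E^u$ is symmetric.

An orbit missing $P$ lies in $\Lambda$. Therefore $E^s\cap E^u=0$ everywhere, which is hypothesis (iii), and (1) holds on $V$. Letting one endpoint in (1) tend to infinity gives, for $t\ge0$,
$$|v_t|\le Ce^{-ct}|v|\ \text{ on }E^s,\qquad |v_{-t}|\le Ce^{-ct}|v|\ \text{ on }E^u.\tag{7}$$
In particular, $E^s$ and $E^u$ are closed.

*Every fibre of $E^s$ and $E^u$ is nonzero.* If the forward orbit of $p$ eventually avoids $P$, it ends up in $W^s(\Lambda)\subset M$ or in an exit cylinder, so $E^s_p\ne0$. Otherwise we may assume $p\in P$. The sets
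$$\{v\in N_p:\ |v|=1,\ Q(v^k)\le0\},\qquad k\ge0,$$
are nonempty and compact, and they are nested by (6). For $v$ in their intersection, (6) gives $c|v^k|^2\le-Q(v)$ for all $k$. Between returns, (1) bounds $|v_t|$. So $v\in E^s_p$. The argument for $E^u$ is again symmetric.

Thus $E^s$ and $E^u$ are complementary line fields, and they are continuous because they are closed. By (7), $M_{\psi_1}$ is a hyperbolic plug.

If $M_{\psi_1}$ is closed, the normal splitting lifts to an Anosov splitting, as in Doering's lemma [D]. Indeed, choose a 1-form $\theta$ with $\theta(X)=1$, and lift $v\in E^s$ to the tangent vector on which $\theta$ equals $-\int_0^\infty d\theta(X,v_t)\,dt$. These lifts form a continuous invariant line field, contracted by (7). Lift $E^u$ in the same way in backward time.

### Step 3. The contact form

Write a dot for $\mathcal L_X$, and orient $N$ by $\iota_X\Omega$, where $\Omega$ is a positive volume form. If $\beta(X)=0$, then $\iota_X(\beta\wedge d\beta)=\dot\beta\wedge\beta$. So a smooth form $\alpha$ annihilating $X$ is strongly adapted exactly when
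$$\dot\alpha\wedge\alpha>0\quad\text{and}\quad\ddot\alpha\wedge\dot\alpha<0.\tag{8}$$

Let $(\beta_s,\beta_u)$ be the coframe of $N$ dual to unit vectors of $E^s$ and $E^u$, with $\beta_s\wedge\beta_u>0$. It is defined up to a common sign, which we continue along orbits. Put
$$\alpha=\int_0^\infty t\,\big[(\varphi^{-t})^*\beta_u-(\varphi^{t})^*\beta_s\big]\,dt .$$
The two pullbacks are positive multiples of $\beta_u$ and $\beta_s$, and they decay exponentially by (7). So $\alpha$ is a continuous form, defined up to sign, and differentiating along the flow gives
$$\dot\alpha=\int_0^\infty\big[(\varphi^{-t})^*\beta_u+(\varphi^{t})^*\beta_s\big]\,dt,\qquad \ddot\alpha=\beta_u-\beta_s .$$
Thus $\alpha=\mu\beta_u-\nu\beta_s$ and $\dot\alpha=\mu_1\beta_u+\nu_1\beta_s$, with positive continuous coefficients. It follows that
$$\dot\alpha\wedge\alpha=(\mu\nu_1+\mu_1\nu)\,\beta_s\wedge\beta_u,\qquad \ddot\alpha\wedge\dot\alpha=-(\mu_1+\nu_1)\,\beta_s\wedge\beta_u,$$
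which gives (8).

To make $\alpha$ smooth, split it by a locally finite partition of unity subordinate to flow boxes, and mollify each piece in its box. Mollification commutes with $\mathcal L_X$ and with change of sign, and it preserves $\alpha(X)=0$. It therefore approximates $\alpha,\dot\alpha,\ddot\alpha$ simultaneously, and (8) persists.

We obtain a smooth strongly adapted form on $V$, hence on $M_{\psi_1}$. Its pullback to $M$ is preserved by the flow extension of $\psi_1$, by the definition of the smooth structure on the quotient. This proves the theorem. ∎

## 6. Complement: the relative version

Suppose that $\psi_0$ identifies an admissible boundary bi-foliation $(S_-,S_+)$ in the sense of [H2]. Remark 5.4 of [H2] adds that every $\psi_r$ can then be chosen to identify $S_+$, with $\ker(\alpha|_{T\partial M})=S_+$. Our method gives this too.

We use only three consequences of admissibility. The defining forms $\lambda_\pm$ of $S_\pm$, given up to a common sign, satisfy $\lambda_-\wedge\lambda_+>0$. The product $Q=\lambda_-\lambda_+$ is a cone form. Finally, $D\Gamma(S_+)$ is transverse to $S_+$. After rescaling, $\psi_0$ preserves the pair $\pm(\lambda_-,\lambda_+)$.

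**The isotopy.** Take $\ell=S_+$ in Section 4. Then $\partial y/\partial a\ne0$ on the whole strip, so $A$ and $B$ are defined and satisfy Lemma 5(b) on all of $\mathbb R^2$. Define $F_r$ and $G_r$ as in Proposition 6, using $(1-r)A+r\tilde A$ and $(1-r)B+r\tilde B$.

The maps $f_r=F_rF_0^{-1}$ and $\hat f_r=G_rG_0^{-1}$ are compactly supported isotopies along the leaves of $S_+$, and $\hat f_1\Gamma f_1^{-1}=G_1F_1^{-1}$. Do this in every strip that needs repair, and set $\psi_r=\hat f_r^{-1}\psi_0f_r$. These maps identify $S_+$. They are strongly transverse, because $\hat f_r$ carries $(\psi_rL^s,L^u)$ to $(\psi_0L^s,L^u)$.

Pull back $\lambda_\pm$ by $f_1$ on the entrance and by $\hat f_1$ on the exit. Then $Q=\lambda_-\lambda_+$ is increasing and preserved by $\psi_1$, and still $\ker\lambda_+=S_+$. Steps 2 and 3 give a smooth strongly adapted form $\alpha$ on $V$.

**The kernel.** For a covector $\mu\beta_u-\nu\beta_s$ with $\mu\nu>0$, call $\mu/\nu$ its *slope*. The coefficients of $\alpha$ are bounded above and below by positive constants, by (7) and hypothesis (i) of Lemma 1. A sufficiently close smoothing keeps this property. By (7) and (8), the slope of $(\varphi^t)^*\alpha$ at any point increases from $0$ to $\infty$ with positive derivative.

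The signs of $Q$ on $E^s$ and $E^u$, together with $\lambda_-\wedge\lambda_+>0$, show that $\lambda_+$ has positive slope. So for each $p\in P$ there is a unique time $\sigma(p)$ at which $(\varphi^{t})^*\alpha$ has kernel $S_+$ in $N_p$. The function $\sigma$ is smooth by the implicit function theorem. Since $Q$ is increasing, $D\Gamma$ maps $S_+$ into $\{Q>0\}$. Hence $\Gamma^*\lambda_+$ has larger slope than $\lambda_+$, that is,
$$\sigma(p)<\tau(p)+\sigma(\Gamma p).$$

This inequality lets us extend $\sigma$ smoothly over $M$, constant along the flow near $\partial M$, with $1+X\sigma>0$. Fix a large $T$. On orbits of duration at least $T$, including infinite ones, cut the boundary values off slowly to zero. On the compact set of orbits of duration at most $2T$, interpolate almost linearly between the two boundary values. Combine these two extensions by a cutoff function of the duration, which is constant along orbits.

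The map $\Phi(p)=\varphi^{\sigma(p)}(p)$ is then an orientation-preserving local diffeomorphism $M_{\psi_1}\to V$, and
$$\mathcal L_X\Phi^*\alpha=(1+X\sigma)\,\Phi^*\mathcal L_X\alpha .$$
So $\Phi^*\alpha$ is strongly adapted, and its kernel on $TP$ is $S_+$. ∎
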